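\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Stochastic Ordering of Infinitely Divisible Distributions and of Heterogeneous Gamma Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu (2009) showed that, under relative log-concavity, the usual stochastic, hazard rate, reversed hazard rate and likelihood ratio orders are decided at the left end point of the support, and deduced exact conditions for a gamma convolution to dominate a single gamma variable. We replace concavity by a weaker, star-shaped condition, and prove that infinitely divisible distributions with log-convex canonical functions inherit this condition from their L\'{e}vy measures. They also inherit the star order. In both results the assumption on the L\'{e}vy measures is necessary if the conclusion is to hold for all convolution powers. Yu's criteria then extend, under a monotonicity condition on the rates, to two heterogeneous gamma or negative binomial convolutions with any number of terms and arbitrary shapes. The classical majorization conditions, in contrast, are shown to suffice exactly when the shape attached to the largest scale is at least one.
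\end{abstract}

\section{Stochastic orders and end point criteria}
A sum of independent random variables often has a simple L\'{e}vy measure and an intractable density. This paper shows how orders that are defined through densities, hazard rates or quantiles can be read off the L\'{e}vy measure. Our general reference for stochastic orders is Shaked and Shanthikumar (2007). The words increasing and decreasing are used in the weak sense.

Throughout, $X$ and $Y$ have either positive continuous densities $f$ and $g$ on a common interval $(0,\infty)$ or $(0,b]$, or positive mass functions $f$ and $g$ on $\mathbf{Z}_+=\{0,1,\ldots\}$. Their distribution functions are $F$ and $G$, and we write $\bar F=1-F$, $\bar G=1-G$ and $l=\log(f/g)$.

\begin{definition}
We write $X\leq_{st}Y$ if $F\geq G$. We write $X\leq_{hr}Y$, $X\leq_{rh}Y$ or $X\leq_{lr}Y$ if $\bar F/\bar G$, $F/G$ or $f/g$, respectively, is decreasing.
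\end{definition}

The order $\leq_{lr}$ is the strongest of the four and $\leq_{st}$ is the weakest. Yu (2009, Theorems 1 and 2) proved that all four are determined by the behavior of $l$ at zero when $l$ is concave, which is the relative log-concavity of Whitt (1985). We shall need a weaker assumption.

\begin{definition}
We write $X\leq_{ls}Y$ (for log-star-shaped) if $l(0)$ is finite and
$$m(x)=\frac{l(x)-l(0)}{x},\quad x>0,$$
is decreasing. In the continuous case $l(0)$ means $l(0+)$, which is required to exist, and we put $m_0=m(0+)$. In the discrete case we put $m_0=m(1)$.
\end{definition}

\begin{theorem}
\label{end}
Suppose $X\leq_{ls}Y$. Then
\begin{enumerate}
\item $X\leq_{st}Y\Longleftrightarrow X\leq_{hr}Y\Longleftrightarrow l(0)\geq 0$;
\item $X\leq_{lr}Y\Longleftrightarrow X\leq_{rh}Y\Longleftrightarrow m_0\leq 0$.
\end{enumerate}
Conversely, in the continuous case, suppose $l(0)$ exists and is finite but $X\not\leq_{ls}Y$. Then for some $b,\theta,\eta$, Part 1 fails for the densities on $(0,b]$ proportional to $e^{\theta x}f(x)$ and $e^{\eta x}g(x)$.
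\end{theorem}
\begin{proof}
If $m(x)\leq 0$ and $y>x$, then $ym(y)\leq xm(x)$. Thus $l>l(0)$ on the initial interval $\{m>0\}$, and $l$ decreases on the remaining interval $\{m\leq 0\}$. Note also that $F/G$ starts at the value $e^{l(0)}$.

Part 1). The last remark shows that $X\leq_{st}Y$ implies $l(0)\geq 0$. If $l(0)\geq 0$, then $f-g$ is first nonnegative and then nonpositive, so $\bar F\leq\bar G$. The hazard rate order amounts to $\bar F(x)\leq e^{l(x)}\bar G(x)$ for all $x$. This is now clear where $l(x)\geq 0$. Where $l(x)<0$, it holds because $l$ decreases to the right of $x$.

Part 2). If $m_0\leq 0$ then $l$ is decreasing. If $m_0>0$ then $F(x)/G(x)>e^{l(0)}$ for small $x>0$ (for $x=1$ in the discrete case), so $F/G$ is not decreasing.

For the converse, take $a<b$ with $m(a)<m(b)$. If $c$ is slightly larger than $m(b)$, then $l_c(x)=l(x)-cx$ satisfies $l_c(a)<l_c(b)<l_c(0)$. Put $\theta=\eta-c$. The ratio of the two new distribution functions is $R_\eta(x)/R_\eta(b)$, where
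$$R_\eta(x)=\frac{\int_0^x e^{l_c(u)}e^{\eta u}g(u)\dd u}{\int_0^x e^{\eta u}g(u)\dd u}\longrightarrow e^{l_c(x)},\quad \eta\to\infty.$$
For large $\eta$ this ratio is above one at $0+$ and below one at $a$.
\end{proof}

Like relative log-concavity, $\leq_{ls}$ is unaffected by exponential tilting and by truncation on the right. By the converse, it is the weakest hypothesis with this invariance under which the criteria hold, given that $l(0)$ is finite. The direct half of Theorem \ref{end} is an adaptation of Yu's argument. Other relaxations, through unimodality or the sign pattern of $l$, are studied by Derbazi (2026), whose superlevel set criterion also gives the sufficiency in Part 1.

The real difficulty is to verify such a hypothesis when neither density is explicit. Yu's method requires $Y$ to be a mixture over an exponential family that contains $X$. Our main result, Theorem \ref{main} in Section 2, removes this requirement for a class that contains all generalized gamma convolutions without drift. In Section 3 we apply it to $S=\sum_{i=1}^n\beta_iS_i$ and $T=\sum_{i=1}^n\gamma_iS_i$, where the $S_i\sim{\rm Gam}(\alpha_i,1)$ are independent, the $\alpha_i>0$ are arbitrary, and both sets of scales are in decreasing order. For example, if $1/\gamma_i-1/\beta_i$ decreases in $i$, then
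\begin{align*}
T\leq_{st}S\Longleftrightarrow T\leq_{hr}S&\Longleftrightarrow \prod_{i=1}^n\gamma_i^{\alpha_i}\leq\prod_{i=1}^n\beta_i^{\alpha_i},\\
T\leq_{lr}S\Longleftrightarrow T\leq_{rh}S&\Longleftrightarrow \sum_{i=1}^n\alpha_i/\gamma_i\geq\sum_{i=1}^n\alpha_i/\beta_i.
\end{align*}
Theorem 3 of Yu (2009) is the case $\gamma_1=\cdots=\gamma_n$. Section 4 characterizes the star order through L\'{e}vy measures and adds the dispersive order to the first line of equivalences. Section 5 treats negative binomial convolutions.

\section{Comparing infinitely divisible distributions}
We begin on $\mathbf{Z}_+$. A variable $X$ has {\it canonical sequence} $k(j)>0,\ j\geq 1$, if $\sum k(j)/j<\infty$ and
$$E[z^X]=\exp\Big(\sum_{j\geq 1}(z^j-1)k(j)/j\Big).$$
The numbers $w_n=f(n)/f(0)$ satisfy
\begin{equation}
\label{rec}
\sum_{n\geq 0}w_nz^n=\exp\Big(\sum_{j\geq 1}k(j)z^j/j\Big),\qquad nw_n=\sum_{j=1}^nk(j)w_{n-j}.
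\end{equation}
We may therefore define a random variable $J_n$ by
$$\Pr(J_n=j)=\frac{k(j)w_{n-j}}{nw_n},\quad j=1,\ldots,n.$$
It is a size-biased pick from the compound Poisson summands of $X$, given $X=n$. It is also the length of the cycle containing a given element in a random permutation with cycle weights $k(j)$. Ercolani and Ueltschi (2014) study its asymptotics, and point out informally the relevance of the monotonicity of $j^{-1}\log k(j)$. The following lemma is the key to this paper. It would be immediate for log-concave $w_n$, but $w_n$ need not be log-concave here.

\begin{lemma}
\label{key}
If $k$ is log-convex, then $J_N\leq_{st}J_{N+1}$ for every $N\geq 1$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Put $R_n=(n+1)w_{n+1}/(nw_n)$ and
\begin{equation}
\label{B}
B(i,n)=\sum_{j=1}^nk(i+j)w_{n-j}=nw_n\,E\left[\frac{k(i+J_n)}{k(J_n)}\right].
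\end{equation}
Since $\Pr(J_N>i)=B(i,N-i)/(Nw_N)$, we must show that
$$D_i=B(i,N+1-i)-R_NB(i,N-i)\geq 0,\quad i=0,\ldots,N-1.$$
We have $D_0=0$. Suppose $i\geq 1$ is the first index with $D_i<0$, and let $n=N-i$, so that $1\leq n<N$. By log-convexity $k(i+j)/k(j)$ increases in $j$. Hence (\ref{B}) and the induction hypothesis $J_n\leq_{st}J_{n+1}$ give
$$R_N>\frac{B(i,n+1)}{B(i,n)}\geq R_n>\frac{w_{n+1}}{w_n}.$$
But then $D_{i-1}=D_i+k(i)(w_{n+1}-R_Nw_n)<0$, contrary to the choice of $i$.
\end{proof}

\begin{theorem}
\label{discrete}
Let $X$ and $Y$ have log-convex canonical sequences $k_X$ and $k_Y$, and suppose $\psi(j)=j^{-1}\log(k_X(j)/k_Y(j))$ is decreasing. Then $X\leq_{ls}Y$, with
$$l(0)=\sum_{j\geq 1}\frac{k_Y(j)-k_X(j)}{j},\qquad \psi(n)\leq m(n)\leq\psi(1).$$
In particular Theorem \ref{end} applies, with $m_0=\psi(1)$.
\end{theorem}
\begin{proof}
For $0\leq s\leq 1$ the sequence $k_s=k_X^sk_Y^{1-s}$ is log-convex, and $\partial_sk_s(j)=j\psi(j)k_s(j)$. Let $w_n(s)$ and $J_n(s)$ correspond to $k_s$. Differentiating the coefficients of the first identity in (\ref{rec}), we obtain
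$$\partial_sw_n(s)=\sum_{j=1}^n\psi(j)k_s(j)w_{n-j}(s)=nw_n(s)E[\psi(J_n(s))].$$
Therefore
$$m(n)=\frac1n\log\frac{w_n(1)}{w_n(0)}=\int_0^1E[\psi(J_n(s))]\dd s.$$
This lies between $\psi(n)$ and $\psi(1)$, and it decreases in $n$ by Lemma \ref{key}. The value of $l(0)$ comes from setting $z=0$ in the generating functions.
\end{proof}

We turn to the continuous case. A variable $X\geq 0$ has {\it canonical function} $k$ if $\int_0^\infty\min(1,1/x)k(x)\dd x<\infty$ and
$$E[e^{-zX}]=\exp\left(-\int_0^\infty(1-e^{-zx})\frac{k(x)}{x}\dd x\right).$$
We write $X\in\mathcal{C}$ if $k$ is positive and log-convex. The generalized gamma convolutions without drift correspond to completely monotone $k$ (Bondesson 1992), and so belong to $\mathcal{C}$. The convolution power with canonical function $tk$ is denoted by $X_t$.

If $X\in\mathcal{C}$, then convexity and integrability force $k$ to decrease to zero. Thus $X$ is self-decomposable, and it has a density that is continuous on $(0,\infty)$ and satisfies
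\begin{equation}
\label{steutel}
xf(x)=\int_0^xk(y)f(x-y)\dd y
\end{equation}
(Sato 1999, Theorems 28.4 and 51.1). As there is no drift, $F(x)>0$ for $x>0$. From (\ref{steutel}) we get $xf(x)\geq k(x)F(x)$. Hence $f>0$, and by integration
\begin{equation}
\label{small}
F(ax)\leq a^{k(1)}F(x),\quad 0<a,x\leq 1.
\end{equation}
We also use the fact that
\begin{equation}
\label{time}
t^{-1}E[\phi(X_t)]\longrightarrow\int_0^\infty\phi(x)\frac{k(x)}{x}\dd x,\quad t\downarrow 0,
\end{equation}
for bounded continuous $\phi$ vanishing near zero (Sato 1999, Corollary 8.9).

Discrete results are transferred by a lattice approximation, a device used in a similar setting by Hansen (1988). Let $X^h$ have the log-convex canonical sequence $k(jh),\ j\geq 1$. The Laplace exponent of $hX^h$ is a Riemann sum of the decreasing integrable function $(1-e^{-zx})k(x)/x$, so $hX^h\to X$ in distribution as $h\downarrow 0$.

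\begin{theorem}
\label{main}
Let $X,Y\in\mathcal{C}$ have canonical functions $k_X$ and $k_Y$, and put
$$\psi(x)=\frac1x\log\frac{k_X(x)}{k_Y(x)},\qquad \Lambda=\int_0^\infty\frac{k_Y(x)-k_X(x)}{x}\dd x.$$
If $\psi$ is decreasing, then $\Lambda$ exists in $[-\infty,\infty)$ and
\begin{enumerate}
\item $X\leq_{st}Y\Longleftrightarrow X\leq_{hr}Y\Longleftrightarrow\Lambda\geq 0$;
\item $X\leq_{lr}Y\Longleftrightarrow X\leq_{rh}Y\Longleftrightarrow\psi(0+)\leq 0$.
\end{enumerate}
Moreover, for any $X,Y\in\mathcal{C}$ such that $\Lambda$ converges absolutely, $\psi$ is decreasing if and only if $X_t\leq_{ls}Y_t$ for all $t>0$.
\end{theorem}
\begin{proof}
We first show that, whenever $(k_Y-k_X)_+/x$ is integrable,
\begin{equation}
\label{zero}
\lim_{x\downarrow 0}F(x)/G(x)=e^\Lambda.
\end{equation}
In distribution, $X=W+Z_X$ and $Y=W+Z_Y$, with independent summands whose canonical functions are $\min(k_X,k_Y)$, $(k_X-k_Y)_+$ and $(k_Y-k_X)_+$. For $Z=Z_X$ or $Z_Y$,
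$$\Pr(Z=0)\leq\frac{\Pr(W+Z\leq x)}{\Pr(W\leq x)}\leq\Pr(Z\leq x).$$
So the limit in (\ref{zero}) is $\Pr(Z_X=0)/\Pr(Z_Y=0)=e^\Lambda$.

Suppose $\psi$ is decreasing. Since $\psi\geq\psi(1)$ on $(0,1]$, there is a constant $C$ such that
$$\frac{(k_Y(x)-k_X(x))_+}{x}\leq C\min(1,1/x)k_Y(x).$$
The right side is decreasing and integrable, so $\Lambda$ exists in $[-\infty,\infty)$. If $\Lambda=-\infty$, then $\psi(0+)>0$, and (\ref{zero}) excludes all four orders. Parts 1 and 2 hold in this case, and we assume from now on that $\Lambda$ is finite. Then
$$\frac{(k_X(x)-k_Y(x))_+}{x}=k_X(x)\int_0^{\psi_+(x)}e^{-xu}\dd u$$
is decreasing and integrable too. By dominated convergence, the Riemann sums $\Lambda_h=\sum_j(k_Y(jh)-k_X(jh))/j$ tend to $\Lambda$.

By Theorem \ref{discrete}, for $x=h,2h,\ldots$ we have
$$\Pr(hX^h=x)=e^{\Lambda_h+xm_h(x)}\Pr(hY^h=x),$$
where $m_h$ is decreasing and $\psi(x)\leq m_h(x)\leq\psi(0+)$. Define the continuous function $m(x)=(l(x)-\Lambda)/x$. If $m>\theta$ on a nondegenerate compact interval $I\subset(0,\infty)$, then
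$$\Pr(X\in I)>E[e^{\Lambda+\theta Y};\,Y\in I].$$
For small $h$ the same inequality holds for $hX^h$, $hY^h$ and $\Lambda_h$, so $m_h>\theta$ somewhere in $I$. The same is true with all inequalities reversed. It follows that $m$ is decreasing and that $\psi(x)\leq m(x)\leq\psi(0+)$. In particular $m(0+)=\psi(0+)$.

It remains to check that $l(0+)=\Lambda$, that is, $xm(x)\to 0$. The lower limit is nonnegative because $m$ is decreasing. If $x\leq 1$ and $m(x)>0$, then $l\geq\Lambda$ on $(0,x]$ and $l\geq\Lambda+xm(x)/2$ on $[x/2,x]$. By (\ref{small}),
$$F(x)/G(x)\geq e^\Lambda\left[1+(1-2^{-k_Y(1)})\,xm(x)/2\right],$$
and (\ref{zero}) shows that the upper limit is zero. Hence $X\leq_{ls}Y$, and Parts 1 and 2 follow from Theorem \ref{end}. Since $\psi$ does not depend on $t$, we also have $X_t\leq_{ls}Y_t$.

Conversely, suppose $\Lambda$ converges absolutely and $X_t\leq_{ls}Y_t$ for all $t$. By (\ref{zero}), the densities satisfy $f_t(x)=e^{t\Lambda+xm_t(x)}g_t(x)$ with $m_t$ decreasing. Divide by $t$ and let $t\downarrow 0$. In view of (\ref{time}), the argument with intervals given above shows that $\psi$ is decreasing.
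\end{proof}

The next two examples rule out natural weakenings of the hypotheses. We write ${\rm Gam}(\alpha,\beta)$ for the gamma distribution with shape $\alpha$ and scale $\beta$. Its canonical function is $\alpha e^{-x/\beta}$.

{\bf Example 1.} A monotone ratio $k_X/k_Y$ is not enough, even for gamma convolutions with equal total shape. Let $k(x)=e^{-x}+\epsilon e^{-rx}$ with $r=e^{-1/\epsilon}$, and let $U_t$ have canonical function $tk$. As $\epsilon\downarrow 0$, the ${\rm Gam}(t\epsilon,1/r)$ distribution function tends to $e^{-t}$ at every $x>0$. Consequently
$$\frac{\Pr(U_2>x)}{\Pr(U_1>x)}\longrightarrow\frac{1-e^{-2}+e^{-2}(1+x)e^{-x}}{1-e^{-1}+e^{-1}e^{-x}}.$$
For large $x$ the right side exceeds its limit at infinity, so we can fix $\epsilon$ with $U_1\not\leq_{hr}U_2$. Take $k_X(x)=(1+e^{-Nx})k(x)$ and $k_Y=2k$. Since $X\to U_1$ in distribution as $N\to\infty$, we have $X\not\leq_{hr}Y$ for large $N$. Yet $k_X/k_Y$ decreases from one, so $\Lambda>0$ and $\psi(0+)<0$.

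{\bf Example 2.} Log-convexity cannot be omitted from Theorem \ref{discrete}. Let $k_X(2)=k_X(3)=1$, let $k_X(j)=\epsilon^j$ otherwise, and put $k_Y(j)=2^{(j-2)_+}k_X(j)$. Then $\psi$ is decreasing and $\psi(1)=0$. As $\epsilon\downarrow 0$, however, $l(3)-l(0)\to-\log 2$ and $l(4)-l(0)\to 0$. Thus $X\not\leq_{lr}Y$ for small $\epsilon$.

\section{Two convolutions of gamma distributions}
Let $S_i\sim{\rm Gam}(\alpha_i,1)$ be independent, with $\alpha_i>0$, and let
$$S=\sum_{i=1}^n\beta_iS_i,\quad T=\sum_{i=1}^n\gamma_iS_i,\qquad\beta_1\geq\cdots\geq\beta_n>0,\quad\gamma_1\geq\cdots\geq\gamma_n>0.$$
After splitting summands, any two finite gamma convolutions with equal total shape can be written in this way. Put $A_j=\alpha_1+\cdots+\alpha_j$ and
$$d_j=\frac{1}{A_j}\sum_{i=1}^j\alpha_i\left(\frac{1}{\gamma_i}-\frac{1}{\beta_i}\right),\qquad\delta_j=\frac{1}{A_j}\sum_{i=1}^j\alpha_i\log\frac{\beta_i}{\gamma_i}.$$
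For a common shape $\alpha\geq 1$, the majorization theorems of Korwar (2002) and Khaledi and Kochar (2004) give
\begin{align}
\label{maj1}
d_1,\ldots,d_n\geq 0\ &\Longrightarrow\ T\leq_{lr}S,\\
\label{maj2}
\delta_1,\ldots,\delta_n\geq 0\ &\Longrightarrow\ T\leq_{hr}S.
\end{align}
For exponential summands see Bon and Paltanea (1999). Zhao (2011) obtains the likelihood ratio order for unequal shapes that are all at least one. Zhang (2018) allows arbitrary shapes, but treats only the usual stochastic and convolution orders. Yu (2009) obtains all four orders for arbitrary shapes, provided that $T$ is a single gamma variable. In that case $1/\gamma_i-1/\beta_i$ is decreasing, and hence so is $d_j$. This last property is all that is needed.

\begin{theorem}
\label{gamma}
Suppose $d_1\geq\cdots\geq d_n$. Then
\begin{enumerate}
\item $T\leq_{st}S\Longleftrightarrow T\leq_{hr}S\Longleftrightarrow\prod_{i=1}^n\gamma_i^{\alpha_i}\leq\prod_{i=1}^n\beta_i^{\alpha_i}$;
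\item $T\leq_{lr}S\Longleftrightarrow T\leq_{rh}S\Longleftrightarrow\sum_{i=1}^n\alpha_i/\gamma_i\geq\sum_{i=1}^n\alpha_i/\beta_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $0<\lambda_1\leq\cdots\leq\lambda_n<\lambda_{n+1}=\infty$ and let $c_1,\ldots,c_n$ be real. On $[\lambda_j,\lambda_{j+1})$ define $A(u)=A_j$ and $\bar c(u)=A_j^{-1}\sum_{i\leq j}\alpha_ic_i$. Summation by parts gives
\begin{equation}
\label{abel}
\frac{\sum_i\alpha_ic_ie^{-\lambda_ix}}{\sum_i\alpha_ie^{-\lambda_ix}}=\frac{\int_{\lambda_1}^\infty\bar c(u)A(u)e^{-ux}\dd u}{\int_{\lambda_1}^\infty A(u)e^{-ux}\dd u}.
\end{equation}
The distribution with density proportional to $A(u)e^{-ux}$ decreases stochastically in $x$. So (\ref{abel}) increases in $x$ if $\bar c$ is decreasing.

Now take $c_i=1/\gamma_i-1/\beta_i$ and $\lambda_i(s)=(1-s)/\beta_i+s/\gamma_i$. Since $k_S(x)=\sum\alpha_ie^{-x/\beta_i}$, and similarly for $T$,
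\begin{equation}
\label{psi}
\psi(x)=\frac1x\log\frac{k_T(x)}{k_S(x)}=-\int_0^1\frac{\sum_i\alpha_ic_ie^{-\lambda_i(s)x}}{\sum_i\alpha_ie^{-\lambda_i(s)x}}\dd s.
\end{equation}
Hence $\psi$ is decreasing and $\psi(0+)=-d_n$. Frullani's integral gives $\Lambda=A_n\delta_n$. Theorem \ref{main} completes the proof.
\end{proof}

{\bf Example 3.} Multiplying $k_S$ and $k_T$ by $x^{-\sigma}$, $0<\sigma<1$, does not change $\psi$. So Theorem \ref{gamma} also holds for the resulting convolutions of tempered stable laws, which are inverse Gaussian when $\sigma=1/2$. The only change is that the criterion in Part 1 becomes $\sum\alpha_i\gamma_i^{-\sigma}\geq\sum\alpha_i\beta_i^{-\sigma}$.

One might hope that (\ref{maj1}) and (\ref{maj2}) themselves hold for all shapes. They do not, and their exact range is as follows. A related failure for shapes below one, concerning crossings of distribution functions, was found by Yu (2017).

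\begin{theorem}
\label{range}
Fix $n\geq 2$ and $\alpha_1,\ldots,\alpha_n>0$. Each of (\ref{maj1}) and (\ref{maj2}) holds for all choices of scales if and only if $\alpha_1\geq 1$. If $\alpha_1<1$ and $n\geq 3$, they fail even under the constraints $d_n=0$ and $\delta_n=0$, respectively.
\end{theorem}
\begin{proof}
Let $f$ and $g$ be the densities of $T$ and $S$. Suppose $\alpha_1<1$, and take $\beta_1=\gamma_1=1>\max(\beta_2,\gamma_2)$. By exponential tilting, $g(x)$ is proportional to $e^{-x}E[(x-\tilde S)^{\alpha_1-1};\,\tilde S<x]$, where $\tilde S=\sum_{i\geq 2}S_i\beta_i/(1-\beta_i)$. The density of $\tilde S$ decays exponentially, so the event $\tilde S>x/2$ contributes an exponentially small amount to the expectation. Expanding on the complement, and treating $f$ in the same way, we find
\begin{equation}
\label{tail}
l(x)=l(\infty)+\frac{(1-\alpha_1)(E\tilde T-E\tilde S)}{x}+O(x^{-2}),\quad x\to\infty,
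\end{equation}
with $l(\infty)$ finite. If $E\tilde T<E\tilde S$, then $\bar F/\bar G$ is eventually below its limit $e^{l(\infty)}$, so $T\not\leq_{hr}S$. For $n=2$ we achieve this with $\gamma_2<\beta_2$. For $n\geq 3$, take $\beta_2,\ldots,\beta_n$ not all equal, and let $\gamma_2=\cdots=\gamma_n$ be their $\alpha$-weighted harmonic mean for (\ref{maj1}), or geometric mean for (\ref{maj2}). The premises and the constraints hold. Also $E\tilde T<E\tilde S$, because $\beta/(1-\beta)$ is convex and strictly increasing, and both means are less than the arithmetic mean.

Now suppose $\alpha_1\geq 1$. We first check that $f$ is log-concave. This is known in essence, and the argument is in the style of Yamazato (1978). Write $k_T(jh)=q^j(1+a_j)$, where $q=e^{-h/\gamma_1}$ and $a_j$ is nonnegative and decreasing. Let $w_N$ be generated by $a_j$ as in (\ref{rec}), and put $P_N=w_0+\cdots+w_N$, with $P_N=0$ for $N<0$. Then $\Pr(T^h=N)$ is proportional to $q^NP_N$, and
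$$N\left(\frac{P_N}{P_{N-1}}-1\right)=a_1-\sum_{j\geq 1}(a_j-a_{j+1})\frac{P_{N-1-j}}{P_{N-1}}.$$
If $P_0,\ldots,P_N$ is log-concave, then the right side does not increase when $N$ is replaced by $N+1$, whence $P_{N+1}/P_N\leq P_N/P_{N-1}$. By induction $T^h$ is log-concave, and so is the limit $T$ of $hT^h$.

If all $d_j\geq 0$, then (\ref{abel}) and (\ref{psi}) give $k_T\leq k_S$. Thus $S$ is distributed as $T+Z$ with $Z\geq 0$ independent of $T$, and $g(x)/f(x)=E[f(x-Z)/f(x)]$ is increasing. This proves (\ref{maj1}).

For (\ref{maj2}), let $f_s$ and $\bar F_s$ belong to the convolution with scales $b_i(s)=\gamma_i^{1-s}\beta_i^s$. A comparison of Laplace transforms shows that, for any shapes,
\begin{equation}
\label{flow}
\partial_s\bar F_s(x)=\int_0^xr_s(y)f_s(x-y)\dd y,\qquad r_s(y)=\sum_{i=1}^n\alpha_i\log(\beta_i/\gamma_i)\,e^{-y/b_i(s)}.
\end{equation}
If all $\delta_j\geq 0$, then $r_s\geq 0$ by (\ref{abel}). Since $f_s$ is log-concave, $f_s(x-y)/\bar F_s(x)$ increases in $x$. So does $\partial_s\log\bar F_s(x)$, and integration over $s\in[0,1]$ gives $T\leq_{hr}S$.
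\end{proof}

{\bf Example 4.} Let $Z_1,Z_2,Z_3$ be independent standard normal variables, and let $S=Z_1^2+Z_2^2/4+Z_3^2/10$. Theorem \ref{gamma} gives
$$Z_1^2/3+Z_2^2/5+Z_3^2/7\leq_{lr}S.$$
On the other hand, the proof of Theorem \ref{range} gives $Z_1^2+Z_2^2/7+Z_3^2/7\not\leq_{hr}S$, although $(1,4,10)$ majorizes both $(3,5,7)$ and $(1,7,7)$.

Thus the end point criteria are false for unrestricted pairs of gamma convolutions, and we do not claim a criterion covering every pair. We also note that Theorem \ref{gamma} cannot be derived from relative log-concavity. For $n=2$, $\alpha_1<1$ and $\beta_2<\gamma_2<\beta_1=\gamma_1=1$, we have $d_1>d_2$, while (\ref{tail}) shows that $l$ is not concave. Adding a constant to both rates $1/\gamma_i$ preserves these two facts and can make $d_2\geq 0$.

\section{The star and dispersive orders}
Theorem 4 of Yu (2009) adds the dispersive order to the comparison of $S$ with a single gamma variable, by way of the star order. We extend it by showing that, within $\mathcal{C}$, the star order passes from L\'{e}vy measures to distributions.

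\begin{definition}
We write $X\leq_*Y$ if $G^{-1}(p)/F^{-1}(p)$ increases in $p\in(0,1)$, and $X\leq_{disp}Y$ if $G^{-1}(p)-F^{-1}(p)$ does.
\end{definition}

We need a continuous version of Lemma \ref{key}.

\begin{lemma}
\label{keyc}
For $X\in\mathcal{C}$, let $J_x$ have density $k(y)f(x-y)/(xf(x))$, $0<y<x$. Then $J_x$ increases stochastically in $x$.
\end{lemma}
\begin{proof}
It suffices to show that the continuous function $V(x)=E[\chi(J_x)]$ is increasing whenever $\chi$ is bounded, continuous, increasing and zero near the origin. Put $V_h(nh)=E[\chi(hJ_n^h)]$, where $J_n^h$ is the size-biased pick for $X^h$. For continuous $\phi\geq 0$ with compact support in $(0,\infty)$,
\begin{align*}
E[\phi(hX^h)\,hX^h\,V_h(hX^h)]&=\sum_{j\geq 1}h\,\chi(jh)k(jh)E[\phi(hX^h+jh)]\\
&\longrightarrow\int_0^\infty\chi(y)k(y)E[\phi(X+y)]\dd y=E[\phi(X)XV(X)].
\end{align*}
By Lemma \ref{key}, $V_h$ is increasing. So if the support of $\phi_1$ lies to the left of that of $\phi_2$, then the average $E[\phi(X)XV(X)]/E[\phi(X)X]$ is no larger for $\phi_1$ than for $\phi_2$. Now shrink the supports to points.
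\end{proof}

For $X\in\mathcal{C}$, the L\'{e}vy tail $y\mapsto\int_y^\infty k_X(x)x^{-1}\dd x$ is a decreasing bijection of $(0,\infty)$. Denote its inverse by $y_X$, and put $K_X(u)=k_X(y_X(u))$. Then $K_X$ is increasing, $K_X(0+)=0$, and $(\log y_X)'=-1/K_X$. The analogue of the star order for L\'{e}vy measures is that $y_Y/y_X$ be decreasing, or equivalently that $K_Y\leq K_X$.

\begin{theorem}
\label{star}
Let $X,Y\in\mathcal{C}$. Then $X_t\leq_*Y_t$ for all $t>0$ if and only if $y_Y/y_X$ is decreasing.
\end{theorem}
\begin{proof}
By (\ref{time}), the quantile of $X_t$ of order $1-tu$ tends to $y_X(u)$ as $t\downarrow 0$, and likewise for $Y_t$. This proves necessity. For sufficiency we may take $t=1$, because $y_{X_t}(u)=y_X(u/t)$. We may also rescale $X$ and $Y$ so that $y_X(1)=y_Y(1)=1$.

Step 1). We join $X$ to $Y$ within $\mathcal{C}$. Set $K_X=0$ on $(-\infty,0]$, and for $s>0$ define
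$$K_s(u)=\max\{K_X(u-s),\,K_Y(u)\},\qquad\log y_s(u)=-\int_1^u\frac{{\rm d}v}{K_s(v)}.$$
Since $K_Y\leq K_s\leq K_X$, the function $y_s$ lies between $y_X$ and $y_Y$. It tends to $y_X$ as $s\downarrow 0$ and to $y_Y$ as $s\to\infty$. It is the inverse L\'{e}vy tail belonging to the canonical function $k_s=K_s\circ y_s^{-1}$.

We claim that $k_s$ is log-convex. For any triple $(k,y,K)$ related in this way, with $K$ locally Lipschitz, we have $-(\log k)'(y(u))=K'(u)/y(u)$ almost everywhere. So $k$ is log-convex if and only if $K'/y$ is increasing. As $(1/y)'=1/(yK)$, this means that
\begin{equation}
\label{sub}
K''+K'/K\geq 0
\end{equation}
in the sense of distributions. On a neighborhood of $(0,s]$ we have $K_s=K_Y$, so (\ref{sub}) holds there. On $(s,\infty)$ both $K_X(\cdot-s)$ and $K_Y$ satisfy (\ref{sub}). Locally, each therefore becomes convex when a suitable quadratic is added. The same is then true of their maximum, so the singular part of $K_s''$ is nonnegative. At almost every point all three functions have second order Taylor expansions. At such a point one of the two touches $K_s$ from below, so it has the same value and slope as $K_s$ and no larger second derivative. Hence $K_s$ satisfies (\ref{sub}), which proves the claim.

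Step 2). Let $s'=s+\epsilon$ with $\epsilon>0$. Since $K_{s'}\leq K_s$, the ratio $y_{s'}/y_s$ is decreasing. Moreover $K_{s'}=K_s$ on $(0,s]$, and $K_{s'}(u+\epsilon)\geq K_s(u)$. For $R>s'$ it follows that
$$\int_0^R\left(\frac{1}{K_{s'}}-\frac{1}{K_s}\right)\leq\int_s^{s'}\frac{1}{K_{s'}}+\int_s^{R-\epsilon}\frac{1}{K_s}-\int_s^R\frac{1}{K_s}\leq\frac{\epsilon}{K_Y(s)}.$$
Consequently
\begin{equation}
\label{lip}
|\log(y_{s'}/y_s)|\leq C\epsilon,\qquad C=1/K_Y(s).
\end{equation}

Step 3). Let $\Gamma_i$ be the points of a unit rate Poisson process on $(0,\infty)$, and put $Z_s=\sum_iy_s(\Gamma_i)$. This is the usual coupling of infinitely divisible laws (see, e.g., Klenke and Mattner 2010), and $Z_s$ has canonical function $k_s$. By Step 2, the function $\chi$ defined by $\chi(y_s(u))=y_{s'}(u)/y_s(u)-1$ is bounded and increasing. Let
$$\xi=\frac{Z_{s'}}{Z_s}-1=\frac{1}{Z_s}\sum_iy_s(\Gamma_i)\chi(y_s(\Gamma_i)).$$
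For continuous $\phi$ with compact support, Mecke's formula for Poisson processes gives
$$E[\phi(Z_s)Z_s\xi]=\int_0^\infty\chi(y)k_s(y)E[\phi(Z_s+y)]\dd y.$$
In other words $E[\xi\,|\,Z_s=x]=E[\chi(J_x)]$, with $J_x$ associated with $Z_s$. By Step 1 and Lemma \ref{keyc}, this increases in $x$.

Let $Q_s$ be the quantile function of $W_s=\log Z_s$. For $0<p<1$ put
$$B_s(p)=\{W_s\leq Q_s(p)\},\qquad H_s(p)=E[W_s;B_s(p)]=\int_0^pQ_s(v)\dd v,$$
which is finite by (\ref{small}). Among events $B$ of probability $p$, the event $B_s(p)$ minimizes $E[W_s;B]$. Hence
\begin{equation}
\label{env}
E[W_{s'}-W_s;B_{s'}(p)]\leq H_{s'}(p)-H_s(p)\leq E[W_{s'}-W_s;B_s(p)].
\end{equation}
By (\ref{lip}), $|W_{s'}-W_s|\leq C\epsilon$ and $W_{s'}-W_s=\xi+O(\epsilon^2)$ uniformly. The two events in (\ref{env}) differ only within $\{|W_s-Q_s(p)|\leq 2C\epsilon\}$, whose probability tends to zero with $\epsilon$. Thus $H_s(p)$ is continuous in $s$, and
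$$H_{s+\epsilon}(p)-H_s(p)=E[\xi;B_s(p)]+o(\epsilon).$$
The first term on the right is convex in $p$, because $E[\xi\,|\,Z_s]$ increases with $Z_s$. So each second difference $H_s(p-a)-2H_s(p)+H_s(p+a)$ is a continuous function of $s$ with nonnegative lower right Dini derivative, and is therefore increasing in $s$. It follows that $H_{s'}-H_s$ is convex for all $0<s<s'$. Its derivative $Q_{s'}-Q_s$ is then increasing, which says that $Z_s\leq_*Z_{s'}$.

Finally let $s\downarrow 0$ and $s'\to\infty$. By dominated convergence, $Z_s$ and $Z_{s'}$ tend almost surely to copies of $X$ and $Y$. The quantiles converge, and $X\leq_*Y$.
\end{proof}

\begin{corollary}
\label{disp}
\begin{enumerate}
\item If $X,Y\in\mathcal{C}$ and $\psi$ is decreasing, then $X\leq_{disp}Y\Longleftrightarrow X\leq_{st}Y$. In particular, $T\leq_{disp}S$ may be added to Part 1 of Theorem \ref{gamma}.
\item In the notation of Section 3, if $\delta_1\geq\cdots\geq\delta_n$ (for instance, if $\beta_i/\gamma_i$ is decreasing), then $T\leq_*S$, and $T\leq_{disp}S\Longleftrightarrow T\leq_{st}S\Longleftrightarrow\delta_n\geq 0$.
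\end{enumerate}
\end{corollary}
\begin{proof}
We use two standard facts. Since the supports start at zero, $\leq_{disp}$ implies $\leq_{st}$. Since $G^{-1}-F^{-1}=F^{-1}\cdot(G^{-1}/F^{-1}-1)$, the orders $\leq_{st}$ and $\leq_*$ together imply $\leq_{disp}$.

Part 1). Suppose $X\leq_{st}Y$, so that $\Lambda\geq 0$. As $k_Y-k_X$ can change sign only from $-$ to $+$, the L\'{e}vy tail of $Y$ dominates that of $X$. Fix $u>0$ and put $a=y_X(u)/y_Y(u)\leq 1$. By log-convexity, the function
$$\frac1x\log\frac{k_X(ax)}{k_Y(x)}=\psi(x)-\int_a^1(\log k_X)'(vx)\dd v$$
is decreasing. Also $\int_{y_Y(u)}^\infty(k_X(ax)-k_Y(x))x^{-1}\dd x=u-u=0$. The displayed function therefore cannot be negative at $x=y_Y(u)$, which means that $K_X(u)\geq K_Y(u)$. Theorem \ref{star} gives $X\leq_*Y$.

Part 2). Let $k_s$ and $y_s$ now belong to the convolution with scales $b_i(s)$, as in (\ref{flow}). The $s$-derivative of its L\'{e}vy tail is $r_s$, so $\partial_s\log y_s(u)=(r_s/k_s)(y_s(u))$. By (\ref{abel}), $r_s/k_s$ is increasing. Hence $y_S/y_T$ is decreasing, and $T\leq_*S$. If $\delta_n\geq 0$, then $r_s\geq 0$, and (\ref{flow}) gives $T\leq_{st}S$. The converse follows from (\ref{zero}).
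\end{proof}

For two scales, the star ordering in Part 2 goes back to Kochar and Xu (2011, 2012); see also Yu (2017).

\section{Two convolutions of negative binomial distributions}
Let ${\rm NB}(\alpha,p)$ have generating function $[p/(1-(1-p)z)]^\alpha$, so that its canonical sequence is $\alpha(1-p)^j$. Let $N$ be a sum of independent ${\rm NB}(\alpha_i,p_i)$ variables, and let $M$ be a sum of independent ${\rm NB}(\alpha_i,q_i)$ variables. Here $\alpha_i>0$, $0<p_1\leq\cdots\leq p_n<1$ and $0<q_1\leq\cdots\leq q_n<1$. When the $q_i$ are equal, the hypothesis of the next theorem holds automatically, and we recover Theorem 5 of Yu (2009).

\begin{theorem}
Suppose $A_j^{-1}\sum_{i=1}^j\alpha_i\log[(1-p_i)/(1-q_i)]$ decreases in $j$. Then
\begin{enumerate}
\item $M\leq_{st}N\Longleftrightarrow M\leq_{hr}N\Longleftrightarrow\prod_{i=1}^nq_i^{\alpha_i}\geq\prod_{i=1}^np_i^{\alpha_i}$;
\item $M\leq_{lr}N\Longleftrightarrow M\leq_{rh}N\Longleftrightarrow\sum_{i=1}^n\alpha_iq_i\geq\sum_{i=1}^n\alpha_ip_i$.
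\end{enumerate}
\end{theorem}
\begin{proof}
Put $1/\beta_i=-\log(1-p_i)$ and $1/\gamma_i=-\log(1-q_i)$. The canonical sequences of $M$ and $N$ are the restrictions of $k_T$ and $k_S$ to the positive integers, and the hypothesis says that $d_j$ is decreasing. By (\ref{abel}), (\ref{psi}) and Theorem \ref{discrete}, we have $M\leq_{ls}N$, with
$$l(0)=\sum_{i=1}^n\alpha_i\log\frac{q_i}{p_i},\qquad m_0=\log\frac{\sum_i\alpha_i(1-q_i)}{\sum_i\alpha_i(1-p_i)}.$$
Now apply Theorem \ref{end}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} Bon, J.-L. and Paltanea, E. (1999). Ordering properties of convolutions of exponential random variables. {\it Lifetime Data Anal.} {\bf 5}, 185--192.
\bibitem{Bo} Bondesson, L. (1992). {\it Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Springer, New York.
\bibitem{De} Derbazi, Z. (2026). Stochastic ordering under weaker likelihood-ratio shape conditions. arXiv:2605.11973.
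\bibitem{EU} Ercolani, N. M. and Ueltschi, D. (2014). Cycle structure of random permutations with cycle weights. {\it Random Structures Algorithms} {\bf 44}, 109--133.
\bibitem{Ha} Hansen, B. G. (1988). On log-concave and log-convex infinitely divisible sequences and densities. {\it Ann. Probab.} {\bf 16}, 1832--1839.
\bibitem{KK} Khaledi, B.-E. and Kochar, S. C. (2004). Ordering convolutions of gamma random variables. {\it Sankhy\={a}} {\bf 66}, 466--473.
\bibitem{KM} Klenke, A. and Mattner, L. (2010). Stochastic ordering of classical discrete distributions. {\it Adv. Appl. Probab.} {\bf 42}, 392--410.
\bibitem{KX1} Kochar, S. and Xu, M. (2011). The tail behavior of the convolutions of gamma random variables. {\it J. Statist. Plann. Inference} {\bf 141}, 418--428.
\bibitem{KX2} Kochar, S. and Xu, M. (2012). Some unified results on comparing linear combinations of independent gamma random variables. {\it Probab. Engrg. Inform. Sci.} {\bf 26}, 393--404.
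\bibitem{Ko} Korwar, R. M. (2002). On stochastic orders for sums of independent random variables. {\it J. Multivariate Anal.} {\bf 80}, 344--357.
\bibitem{Sa} Sato, K. (1999). {\it L\'{e}vy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\bibitem{SS} Shaked, M. and Shanthikumar, J. G. (2007). {\it Stochastic Orders}. Springer, New York.
\bibitem{Wh} Whitt, W. (1985). Uniform conditional variability ordering of probability distributions. {\it J. Appl. Probab.} {\bf 22}, 619--633.
\bibitem{Ya} Yamazato, M. (1978). Unimodality of infinitely divisible distribution functions of class $L$. {\it Ann. Probab.} {\bf 6}, 523--531.
\bibitem{Y1} Yu, Y. (2009). Stochastic ordering of exponential family distributions and their mixtures. {\it J. Appl. Probab.} {\bf 46}, 244--254.
\bibitem{Y2} Yu, Y. (2017). On the unique crossing conjecture of Diaconis and Perlman on convolutions of gamma random variables. {\it Ann. Appl. Probab.} {\bf 27}, 3893--3910.
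\bibitem{Zg} Zhang, Y. (2018). Stochastic orders for convolution of heterogeneous gamma and negative binomial random variables. arXiv:1811.11360.
\bibitem{Zo} Zhao, P. (2011). Some new results on convolutions of heterogeneous gamma random variables. {\it J. Multivariate Anal.} {\bf 102}, 958--976.
\end{thebibliography}

\end{document}
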